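# Singular weighted orbital integrals and endoscopy over the real field: a proof by reflections

Claude

*Autonomous unpublished manuscript*

Let $\tilde G$ be a twisted space over $\mathbb R$ and $\tilde M$ a Levi space. The invariant weighted orbital integral $I_M^G(\gamma,f)$ is first defined when $\gamma$ is a combination of orbital integrals on $\tilde M(\mathbb R)$. Endoscopic transfer does not preserve such combinations, so Waldspurger [V] enlarges them to spaces $D_{\text{tr-orb}}$ that are closed under transfer. The main result proved in [V] is that the weighted integrals extend to these spaces with the thirteen properties listed in [V, 2.4]. We give a new proof of this result in full.

The result is unconditional for untwisted groups and for quasi-split spaces with inner torsion. In general it assumes the stabilization identity for strongly regular elements, called (Hyp). That identity is, in substance, the "théorème principal (à prouver)" of [V, 1.10]. It is only announced there. Its proof is global, comes at the end of [MW], and relies on the weighted fundamental lemma (see [HD]). We keep it as a hypothesis, exactly as [V] does.

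The difficulty is the following. As $a\to1$, the function $I_M^G(a\gamma,f)$ has an expansion with logarithmic terms $\rho_J$, and the integral to be defined is the constant term. The logarithms attached to roots $\alpha$ and $2\alpha$ differ asymptotically by a constant, so the expansion does not determine that term. Each $\rho_J$ must be shown separately to be compatible with transfer. In [V] this takes a separation lemma and three sections. They involve coverings, filtrations on germs, descent of transfer factors, non-standard endoscopy with its own induction, and a case analysis in type $A_{2n}$. Li [L] uses the same plan for metaplectic groups. Arthur [A1] instead constructs germ expansions for arbitrary distributions.

We replace all of this by a formula. Write a unipotent orbital integral as a derivative of regular ones, hence by polynomials on Cartan subalgebras. In corank one, Arthur's logarithmic coefficient is then the eigenvalue of
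$$\sum_{\beta\text{ in }N}\|\check\beta_M\|\,s_\beta$$
on these polynomials, where $s_\beta$ is the reflection in the root $\beta$. So $\rho_J$ and its stable version $\sigma_J$ are explicit elements of the group algebra of a Weyl group. Reflections do not depend on root lengths, so non-standard endoscopy never arises. Compatibility with transfer reduces to counting points in a torus. The identities for $\rho_J$ and $\sigma_J$ come out slightly stronger than in [V]: they do not use (Hyp), and they hold exactly, not just modulo the kernel of induction.

We have not found this formula in the literature, but its ingredients are known.

- The link between nilpotent orbital integrals, invariant differential operators and Weyl groups is due to Barbasch–Vogan [BV], Hotta–Kashiwara [HK], Rossmann [R] and Wallach [Wa].
- The action of the Laplacian on the weight goes back to Arthur [A3]. Hoffmann [H] studied the resulting equations.
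- Comparing a weighted integral with a Fourier transformed one is a device of [W1].
- The divided difference in 2.3 is Dunkl's [D].
- The count in 3.3 is modelled on Arthur's [A5], and the regroupings of sums in 4.1 and 4.4 follow [A6] and [II].

Section 1 states the theorem and the background results we use. From [V] we take only the definitions needed to state it. Section 2 proves the formula. Section 3 treats $\rho_J$ and $\sigma_J$, and Section 4 constructs the integrals. We do not revisit the applications in Sections 6 and 7 of [V].

## 1. Definitions and statement

### 1.1 The situation

We use the notation of [V] and fix Haar measures throughout. There are three cases.

- **(A)** $(G,\tilde G,\mathbf a)$ is a $K$-triple (we omit the letter $K$), and $B=1$.
- **(B)** The triple is quasi-split with inner torsion, and $B$ is a system of functions as in [II, 1.9].
- **(C)** $\tilde G=G$, $\mathbf a=1$, and $B$ is a function as in [II, 1.8]. The singular distributions considered have unipotent support.

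In each case $B$ gives a positive rational function on the roots of $G_\eta$ for the relevant semisimple elements $\eta$. It is even and invariant under geometric conjugation. The *quasi-split cases* are (B), and (C) with $G$ quasi-split.

We omit tildes, $\omega$ and $B$ from indices. Thus $\mathcal A_M$ means $\mathcal A_{\tilde M}$, and $f_L$ means $f_{\tilde L,\omega}$. The spaces $\mathcal A_M$ carry the usual invariant Euclidean structure. An exponent $L$ on a distribution denotes induction to $\tilde L$.

Let $D_{\rm geom}(\tilde M)$ be the space of $\omega$-equivariant distributions on $\tilde M(\mathbb R)$ supported on finitely many conjugacy classes. Let $D_{\rm orb}(\tilde M)$ be the span of the orbital integrals. We write $D_{\rm tr}$ for $D_{\text{tr-orb}}$.

By definition, $D_{\rm tr}(\tilde M)$ is spanned by $D_{\rm orb}(\tilde M)$ and the transfers of the spaces $D^{st}_{\rm tr}(\mathbf M')$. Here $\mathbf M'$ runs over the relevant elliptic endoscopic data, with $M'\ne M$ in the quasi-split cases. The space $D^{st}_{\rm tr}(\mathbf M')$ is the image of the stable part of $D_{\rm tr}(\tilde M'_1)$, for any choice of auxiliary data $\tilde M'_1$ [V, 2.1]. Induction preserves these spaces, because it preserves $D_{\rm orb}$ and commutes with transfer.

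All our constructions preserve the class of the semisimple part, so we leave that class out of the notation.

### 1.2 Jets

Let $\eta\in\tilde M(\mathbb R)$ be semisimple and let $T$ be a real maximal torus of $M_\eta$. Let $C\subset\mathfrak t(\mathbb R)$ be an open convex cone such that $\exp(X)\eta$ is strongly $\tilde G$-regular for small $X\in C$. For $c=(\eta,T,C)$ and $p\in S(\mathfrak t)$, define the *jet*
$$[c,p](f)=\lim_{X\to0,\ X\in C}\partial_p\,I^{\tilde M}(\exp(X)\eta,\omega,f).$$
The orbital integral is normalized by the square root of the discriminant. Jets on a Lie algebra are defined in the same way. Stable jets $[c,p]^{st}$ are defined with stable orbital integrals; they are finite sums of $M(\mathbb C)$-conjugates of $[c,p]$.

We use two standard facts [I, 5.2, 5.5, 5.10].

**(1)** Jets span $D_{\rm geom}(\tilde M)$, and stable jets span $D^{st}_{\rm geom}(\tilde M)$.

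**(2)** Harish-Chandra descent identifies the distributions lying over the $M(\mathbb R)$-class of $\eta$ with the coinvariants of the $\omega$-equivariant distributions on $\mathfrak m_\eta(\mathbb R)$ with nilpotent support. The coinvariants are taken under $Z_M(\eta;\mathbb R)$, whose action is twisted by a character. Jets correspond to jets, and orbital integrals to orbital integrals.

Induction sends $[c,p]$ to the jet with the same name. Translation by a small $a\in A_M(\mathbb R)$ in general position replaces $\eta$ by $a\eta$.

### 1.3 Endoscopic data

Put $\Gamma=\mathrm{Gal}(\mathbb C/\mathbb R)$ and $Z_M^G=Z(\hat M)^{\Gamma,\hat\theta}/Z(\hat G)^{\Gamma,\hat\theta}$. This is a torus. Its character group is a lattice in $\mathcal A_M^G$, whose covolume we call $v_M^G$. A coroot $\check\beta$ of $G_\eta$ defines a character of $Z_M^G$, namely its projection $\check\beta_M$ to $\mathcal A_M$. The exact sequence $1\to Z_L^G\to Z_M^G\to Z_M^L\to1$ gives $v_M^G=v_M^Lv_L^G$.

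Let $\mathbf M'=(M',\mathcal M',\tilde\zeta)$ be elliptic and relevant. We identify $\mathcal A_{M'}$ with $\mathcal A_M$, measures included, by the usual map $\xi$. Each $s\in\tilde\zeta Z_M^G$ defines a datum $\mathbf G'(s)$. The coefficient $i(s)=i_{M'}(G,G'(s))$ is zero unless this datum is elliptic. In that case it is the inverse of the degree of $Z_M^G\to Z_{M'}^{G'(s)}$, that is,
$$i(s)=v_M^G/v_{M'}^{G'(s)}.\tag{1}$$

For $\tilde R\subset\tilde M$ and $\tilde L\supset\tilde R$, the number $d_R^G(M,L)$ is the Jacobian of the projection $\mathcal A_R^L\to\mathcal A_M^G$. It is zero if this map is not bijective. When it is nonzero, $Z_M^G\to Z_R^L$ is an isogeny, of some degree $k$, and
$$e_R^G(M,L)=d_R^G(M,L)/k=v_M^G/v_R^L.\tag{2}$$
Otherwise $e_R^G(M,L)=0$.

Fix auxiliary data $\tilde M'_1,C_1,\lambda_1,\Delta_1$. By [I, 2.8] there is a linear form $b$ on $\mathfrak m'_1$, zero on the derived algebra, such that
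$$\Delta_1(\exp(Y)\delta_1,\exp(\iota Y)\gamma)=e^{b(Y)}\Delta_1(\delta_1,\gamma).$$
Here $(\delta_1,\gamma)$ is any matching strongly regular pair, $Y$ is small and centralizes $\delta_1$, and $\iota$ is the admissible map between the Cartan subalgebras.

For $c'=(\epsilon,T',C')$, choose a lift $\epsilon_1$ of $\epsilon$ and consider the function
$$Y\mapsto e^{-b(Y)}S^{\tilde M'_1}(\exp(Y)\epsilon_1,f'_1).$$
The equivariance of $\Delta_1$ under $C_1$ shows that it descends from $\mathfrak t'_1$ to $\mathfrak t'$. Changing the lift or the auxiliary data multiplies it by a constant, since the transition function is a ratio of transfer factors. Its derivatives at $0$ define jets $[c',p]^{st}$ on $\mathbf M'$, for $p\in S(\mathfrak t')$. Facts 1.2(1) and 1.2(2) hold for $\mathbf M'$, with the Lie algebra $\mathfrak m'_\epsilon$. By the definition of transfer,
$$\operatorname{trans}[c',p]^{st}=\sum_j d_j\,[c_j,\iota_jp].\tag{3}$$
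This is a finite sum. The $d_j$ are constants, $c_j=(\eta_j,T_j,C_j)$, and the $\iota_j:\mathfrak t'\to\mathfrak t_j$ are admissible isomorphisms. None of these depends on $p$. We normalize translation on $\mathbf M'$ by the same factor $e^{-b}$, so that transfer commutes with it.

Fix $j$ and identify $\mathfrak t'$ with $\mathfrak t_j$. Write $\eta=\eta_j$.

**(4)** The forms $\beta'/B(\beta')$, for $\beta'$ a root of $G'(s)_\epsilon$, are exactly the forms $\beta/B(\beta)$, for $\beta$ a root of $G_\eta$ with $\check\beta(s)=1$. Corresponding roots have the same reflection.

In cases (B) and (C) this is the definition of $G'(s)$. In case (A) the function on the endoscopic side is $B^{\tilde G}$, and we use the description in [W2, 3.3] and [II, 1.11]. Write $\eta=\nu e$, with $e$ preserving a pinning. The roots $\beta$ are the restrictions of the roots $\alpha$ of $G$ in the following table.

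| type of $\alpha$ | $N\alpha(\nu)$ | $\check\beta$ | $\beta$ is some $\beta'/B(\beta')$ if and only if |
|---|---|---|---|
| 1 | $1$ | $N\check\alpha$ | $N\hat\alpha(s)=1$ |
| 2 | $1$ | $2N\check\alpha$ | $N\hat\alpha(s)=\pm1$ |
| 3 | $-1$ | $N\check\alpha$ | $N\hat\alpha(s)=1$ |

In each row the last condition reads $\check\beta(s)=1$. The two reflections agree because they are orthogonal and fix the same hyperplane.

### 1.4 Weighted orbital integrals

The parts of [II] and [III] cited here are written over a $p$-adic field. They concern ordinary orbital integrals and hold over $\mathbb R$ with the same proofs; [V] uses them in the same way.

For strongly regular elements we have the descent formula [II, 1.7]
$$I_M^G(\gamma^M,f)=\sum_L d_R^G(M,L)\,I_R^L(\gamma,f_L).\tag{1}$$
For strongly regular $\delta$, put
$$I_M^{G,\mathcal E}(\mathbf M',\delta,f)=\sum_{s\in\tilde\zeta Z_M^G}i(s)\,S_{\mathbf M'}^{\mathbf G'(s)}(\delta,f^{\mathbf G'(s)}).\tag{2}$$
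The hypothesis for the pair $(\tilde G,\tilde M)$ is:

**(Hyp)** $I_M^G(\operatorname{trans}\delta,f)=I_M^{G,\mathcal E}(\mathbf M',\delta,f)$ for all $\mathbf M'$, all $f$ and all strongly regular $\delta$.

In the quasi-split cases, this equality for $\mathbf M'=\mathbf M$ is the recursive definition of $S_M^G$. In cases (B) and (C), (Hyp) holds. In the quasi-split cases, $S_M^G(\delta,\cdot)$ is stable for strongly regular $\delta$. These two facts are Arthur's theorem [A4, Theorem 1.1], extended to inner torsion in [III, 2.8, 2.9].

Suppose $G_\eta=M_\eta$, the *equisingular* case. Near $\eta$, the function $I_M^G(\cdot,f)$ then agrees with the orbital integrals of a function on $\tilde M(\mathbb R)$ [II, 1.7]. One defines $I_M^G([c,p],f)$ by substituting $I_M^G$ for $I^{\tilde M}$ in the definition of the jet, and likewise for $S_M^G$. Differentiating and using 1.3(3), we obtain:

**(3)** Formula (1), the identity (Hyp) and the stability of $S_M^G$ pass from strongly regular elements to all equisingular distributions.

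This applies to $a\gamma$ for any $\gamma\in D_{\rm geom}(\tilde M)$, when $a=\exp H$ and $H\in\mathcal A_M$ is small and generic.

Two functions of $a$ are *equivalent*, written $\sim$, if for some $\varepsilon>0$ their difference is $O(\|H\|^\varepsilon)$ on every region of the form "$|\alpha(H)|\ge c\|H\|$ for all roots $\alpha$ of $A_M$", with $c>0$. Put
$$\ell_\alpha(a)=\log|e^{\alpha(H)}-e^{-\alpha(H)}|,$$
and let $e_\alpha$ be the unit vector dual to the direction of $\alpha$.

We now recall the logarithmic coefficients of the orbital integral $\gamma$ of $u\eta$, with $u\in M_\eta(\mathbb R)$ unipotent.

Suppose first that $G$ is untwisted, $\eta=1$, and $M$ is a maximal proper Levi subgroup. By [A2, Theorem 5.2] there is a unique real number $r$ such that the noninvariant integrals
$$J_M^G(\exp(H)u,f)+r\log\|H\|\cdot J_G^G(\exp(H)u,f)\tag{4}$$
have a limit for every $f$, as $H\to0$ in $\mathcal A_M^G$. We call $re_\alpha$ *Arthur's vector* in the direction $\alpha$.

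In general, let $\alpha$ be a nonzero restriction to $\mathcal A_{M_\eta}$ of a form $\beta/B(\beta)$. There is a real reductive group $G_{\eta,\alpha}$ with $M_\eta$ as a maximal Levi subgroup. Its roots and coroots are those $\beta,\check\beta$ of $G_\eta$ for which $\beta/B(\beta)$ restricts into $\mathbb Z\alpha$. The vectors $\mathbf r(\alpha,u)\in\mathcal A_{M_\eta}$ of [II, 1.4, 1.8] are zero for other forms $\alpha$, and are characterized by
$$\sum_{k\ge1}\mathbf r(k\alpha,u)=\text{Arthur's vector for }(G_{\eta,\alpha},M_\eta,u)\text{ in the direction }\alpha.\tag{5}$$
For a nonzero form $\alpha$ on $\mathcal A_M$, sum the vectors $\mathbf r(\alpha',u)$ over the $\alpha'$ that restrict to $\alpha$, and project to $\mathcal A_M$. The result is $r(\alpha,\gamma)e_\alpha$ for a real number $r(\alpha,\gamma)$ [II, 1.5, 1.9].

Put $n=\dim\mathcal A_M^G$. For a lattice $J$ of rank $n$ in $(\mathcal A_M^G)^*$, the terms of [II, 3.2] are
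$$\rho_J^G(\gamma,a)=\frac{(-1)^n}{2^nn!}\sum_{(\alpha_i)}\operatorname{vol}(e_{\alpha_1},\dots,e_{\alpha_n})\prod_i r(\alpha_i,\gamma)\ell_{\alpha_i}(a)\cdot\gamma.\tag{6}$$
The sum is over the ordered bases of $J$. Write $\rho^L=\sum_J\rho_J^L$, so that $\rho^M$ is the identity. Arthur's limit formula, in the form [II, 3.2], says that for $\gamma\in D_{\rm orb}(\tilde M)$
$$I_M^G(a\gamma,f)\sim\sum_{L\in\mathcal L(M)}I_L^G(\rho^L(\gamma,a)^L,f).\tag{7}$$

### 1.5 The theorem

Let $U_J$ be the span of the products $\ell_{\alpha_1}\cdots\ell_{\alpha_n}$, where $(\alpha_i)$ is a basis of $J$ made of restrictions of forms $\beta/B(\beta)$. We identify lattices for $(G'(s),M')$ with lattices for $(G,M)$ by $\xi$. When $d_R^G(M,L)\ne0$, we identify lattices for $(L,R)$ with lattices for $(G,M)$ by restriction.

In case (A) we assume (Hyp) for the pairs $(\tilde G,\tilde L)$ with $\tilde L\supset\tilde M$, and for the pairs whose ambient space is a proper Levi space of $\tilde G$. This is what [V] assumes, through (Hyp) and its standing induction hypotheses. In cases (B) and (C) we assume nothing.

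**Theorem.** *There are unique linear maps $\gamma\mapsto\rho_J^G(\gamma,\cdot)\in U_J\otimes D_{\rm geom}(\tilde M)$ and $\gamma\mapsto I_M^G(\gamma,\cdot)\in I(\tilde G(\mathbb R),\omega)^*$ on $D_{\rm tr}(\tilde M)$, together with maps $\sigma_J^G$ and $S_M^G$ on $D^{st}_{\rm tr}(\tilde M)$ in the quasi-split cases, with the following properties.*

- **(P1)** *On $D_{\rm orb}(\tilde M)$, $I_M^G$ and $\rho_J^G$ are those of 1.4.*
- **(P2)** *$I_M^G(\operatorname{trans}\delta,f)=I_M^{G,\mathcal E}(\mathbf M',\delta,f)$ for $\delta\in D^{st}_{\rm tr}(\mathbf M')$, the right side being given by 1.4(2).*
- **(P3)** *$\rho_J^G(\operatorname{trans}\delta,a)=\sum_s i(s)\operatorname{trans}\sigma_J^{\mathbf G'(s)}(\delta,\xi(a))$ for the same $\delta$.*
- **(P4)** *$\rho_J^G(\gamma,a)\in D_{\rm tr}(\tilde M)$.*
- **(P5)** *The expansion 1.4(7) holds for $\gamma\in D_{\rm tr}(\tilde M)$.*
- **(P6)** *The formula 1.4(1) holds for $\gamma\in D_{\rm tr}(\tilde R)$.*
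- **(P7)** *$\rho_J^G(\gamma^M,a)=\sum_Ld_R^G(M,L)\,\rho_J^L(\gamma,a)^M$ for $\gamma\in D_{\rm tr}(\tilde R)$.*

*In the quasi-split cases, $S_M^G(\delta,\cdot)$ is stable, and:*

- **(P8)–(P11)** *(P4)–(P7) hold with $D_{\rm tr},I,\rho,d$ replaced by $D^{st}_{\rm tr},S,\sigma,e$.*
- **(P12), (P13)** *(P2) and (P3) also hold for $\mathbf M'=\mathbf M$.*

The numbering is that of [V, 2.4]. Uniqueness follows by induction from (P1)–(P3), (P12) and (P13). The rest of the paper proves existence.

## 2. Reflections acting on distributions

### 2.1 Natural operators

A *natural operator* on $\tilde M$ is a family of elements $A_{\eta,T}\in\mathbb C[W(G_\eta,T)]$ that is compatible with conjugation by $M(\mathbb C)$. Each element acts on $S(\mathfrak t)$. We use the same term on $\mathbf M'$, with the groups $W(G'(s)_\epsilon,T')$. We also use it on $\mathfrak m_\eta$, where only compatibility with $M_\eta(\mathbb C)$ is required.

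**Lemma.** *For a natural operator $A$, the rule $A[c,p]=[c,Ap]$ defines a linear operator on the span of the jets. It sends $[c,p]^{st}$ to $[c,Ap]^{st}$.*

*Proof.* We begin on $\mathfrak h=\mathfrak m_\eta$, with Weyl group $W$. Let $q$ denote an invariant polynomial on $\mathfrak h$, and $\partial_q$ an invariant operator with constant coefficients. By [HC1], taking normalized orbital integrals intertwines $q$ and $\partial_q$ with their restrictions to $\mathfrak t$. The twist by $\omega$ changes nothing, since either $\omega$ is locally constant on $M_\eta(\mathbb R)$ or all the integrals vanish. By [LS, Theorem 5], these restrictions generate the algebra of $W$-invariant differential operators on $\mathfrak t$ with polynomial coefficients.

Fix an integer $N$. The transpose of $A$ preserves the degree of polynomials on $\mathfrak t$. In degrees at most $N$ it therefore agrees with a differential operator that has polynomial coefficients and commutes with dilations. By averaging, we may take that operator to be $W$-invariant. Write it as a noncommutative polynomial in homogeneous generators, keeping only the monomials that commute with dilations. Let $D$ be the same polynomial in the operators $q,\partial_q$ on $\mathfrak h$.

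All Cartan subalgebras are conjugate under $M_\eta(\mathbb C)$, and $A$ is natural. Hence, for every $c$,
$$[c,Ap](f)=[c,p](Df)\qquad(\deg p\le N).\tag{1}$$
So $A$ preserves every linear relation between jets, which proves the lemma on $\mathfrak h$.

A natural operator on $\tilde M$ commutes with $Z_M(\eta;\mathbb R)$, so it passes to the coinvariants in 1.2(2). The same argument applies on $\mathbf M'$. The assertion about stable jets follows from naturality. $\square$

### 2.2 Nilpotent orbital integrals are eigenvectors

**Lemma.** *Let $A$ be a natural operator on $\mathfrak h=\mathfrak m_\eta$, and let $U\in\mathfrak h(\mathbb R)$ be nilpotent. Then $A$ acts by one and the same scalar on the orbital integral of $U$ and on its $\omega$-twisted version.*

*Proof.* We use the homogeneity argument of [BV]. Put $f_t(X)=f(tX)$. The invariant measure $\mu_O$ on a nilpotent orbit $O$ of $M_\eta(\mathbb R)^0$ satisfies $\mu_O(f_t)=t^{-\dim O/2}\mu_O(f)$.

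Let $\nu\neq0$ be an $M_\eta(\mathbb R)^0$-invariant distribution with nilpotent support such that $\nu(f_t)=t^{-k}\nu(f)$. Let $O'$ be an orbit of maximal dimension in its support. Near the base point of a Slodowy slice to $O'$, the distribution $\nu$ is a combination of derivatives $\partial^m$ of the Dirac measure. The contracting action on the slice has positive weights $w_i$, with sum $\dim\mathfrak h-\frac12\dim O'$. Comparing degrees gives
$$k=\tfrac12\dim O'-\sum_i m_iw_i$$
for each derivative that occurs.

Now suppose $\nu$ is supported in $\bar O$ and $k=\frac12\dim O$. Then $O'=O$ and $m=0$, so $\nu=\kappa\mu_O$ near $O$ for some $\kappa$. The same argument applied to $\nu-\kappa\mu_O$ shows that this difference is zero.

Take $D$ as in 2.1(1), with $N$ large. The distribution $\mu_O\circ D$ has the support and homogeneity just considered, so it equals $\kappa(O)\mu_O$. Since $D$ is invariant under $M_\eta(\mathbb R)$, the scalar is the same for all components $O$ of the orbit of $U$. Both distributions in the statement are combinations of these $\mu_O$. $\square$

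### 2.3 Arthur's constant is an eigenvalue

In this paragraph $G$ is untwisted, and $P=MN$ is a maximal proper parabolic subgroup with opposite $\bar P$. Let $\lambda$ be the linear form of norm $1$ on $\mathcal A_M$ that vanishes on $\mathcal A_G$ and is positive for $P$. Extend it to a character of $\mathfrak m$. The weight is
$$v(g)=\lambda(H_{\bar P}(g)-H_P(g)).$$
For a Cartan subalgebra $\mathfrak t$ of $\mathfrak m$, put
$$\Omega=\sum_{\beta\text{ root of }\mathfrak t\text{ in }\mathfrak n}\lambda(\check\beta)\,s_\beta.$$
This is a natural operator on $\mathfrak m$. Let $\mu$ be the orbital integral on the nilpotent orbit $O\subset\mathfrak m(\mathbb R)$ of $\log u$. By Lemma 2.2, $\Omega\mu=\kappa\mu$ for some $\kappa$.

**Proposition.** *The scalar $\kappa$ equals the constant $r$ of 1.4(4).*

*Proof.* **Step 1: the weighted distribution.** Let $J_H$ be the weighted orbital integral over $H+O$ on $\mathfrak g(\mathbb R)$. Transporting 1.4(4) by the exponential shows that
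$$\Psi(f)=\lim_{H\to0}\big(J_H(f)+r\log\|H\|\,\mu^G(f)\big)$$
exists and defines a distribution.

Put $d=\dim\mathfrak n+\frac12\dim O$. We have $J_H(f_t)=t^{-d}J_{tH}(f)$, and $J_H(qf)=q(H)J_H(f)$ for an invariant polynomial $q$. Hence
$$\Psi(f_t)=t^{-d}\big(\Psi(f)-r\log t\cdot\mu^G(f)\big),\qquad \Psi(qf)=0\ \text{ if }q(0)=0.\tag{1}$$
The first formula shows that $\Psi$ is tempered.

For $y\in G(\mathbb R)$, put $f^y(X)=f(yXy^{-1})$. For $Q=P,\bar P$ and $X\in\mathfrak m(\mathbb R)$, put
$$f_{Q,y}(X)=\int_K\int_{\mathfrak n_Q}f(k^{-1}(X+Z)k)\,\lambda(H_Q(ky))\,dZ\,dk.$$
Replacing $f$ by $f^y$ in $J_H$ replaces $v(g)$ by $v(gy)$. The function $g\mapsto H_Q(gy)-H_Q(g)$ is left $Q(\mathbb R)$-invariant. Applying the Iwasawa decomposition and letting $H\to0$, we get
$$\Psi(f^y)-\Psi(f)=\mu(f_{\bar P,y}-f_{P,y}).\tag{2}$$

**Step 2: Fourier transforms.** Fix a nondegenerate invariant symmetric form on $\mathfrak g(\mathbb R)$, and take Fourier transforms on $\mathfrak g$ and $\mathfrak m$ with self-dual measures. They commute with $f\mapsto f_{Q,y}$. So (2) also holds for $\hat\Psi$ and $\hat\mu$.

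The distribution $\hat\mu$ is killed by the invariant operators $\partial_q$ without constant term. On a cone of regular elements in a Cartan subalgebra of $\mathfrak m$, the function $|D^M|^{1/2}\hat\mu$ is therefore a polynomial $p$. It is homogeneous of degree $m=\frac12(\dim\mathfrak g-\operatorname{rk}\mathfrak g)-d$.

We claim that $\Omega p=\kappa p$. Take $D$ as in 2.1(1) for $A=\Omega$, with $N$ large, so that $\mu\circ D=\kappa\mu$. Fourier transformation exchanges the generators $q$ and $\partial_q$, up to the same powers of $i$ on $\mathfrak m$ and on $\mathfrak t$. So $p$ is the Fourier transform of a distribution $\tau$ supported at $0\in\mathfrak t$ that satisfies $\tau\circ D_{\mathfrak t}=\kappa\tau$, where $D_{\mathfrak t}$ is the operator on $\mathfrak t$ from which $D$ was built. By the choice of $D_{\mathfrak t}$, this says $\Omega\tau=\kappa\tau$. Fourier transformation on $\mathfrak t$ commutes with reflections, and the claim follows.

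Now let $T$ be a real maximal torus of $G$, and $C\subset\mathfrak t(\mathbb R)$ an open convex cone of regular elements. For a generalized function $\Theta$ on $\mathfrak g(\mathbb R)$, put
$$\Theta^\flat(Y,g)=|D^G(Y)|^{1/2}\,\Theta(g^{-1}Yg)\qquad\text{on }C\times T(\mathbb R)\backslash G(\mathbb R).$$
Let $x_j$ represent the finitely many cosets $M(\mathbb R)x$ in $G(\mathbb R)$ with $x\mathfrak tx^{-1}\subset\mathfrak m$. Pull back by $x_j$ the polynomial $p$ on $x_jCx_j^{-1}$, the roots in $\mathfrak n$, the numbers $\lambda(\check\beta)$ and the operator $\Omega$. Call the results $p_j$, $\Sigma_j$, $c_{j\beta}$ and $\Omega_j$. Then $\Omega_jp_j=\kappa p_j$.

We absorb the constant in Weyl's integration formula into the $p_j$. That formula gives
$$(\widehat{\mu^G})^\flat=\sum_jp_j(Y).$$
Applied to the right side of (2), it gives
$$\hat\Psi^\flat(Y,gy)-\hat\Psi^\flat(Y,g)=\sum_jp_j(Y)\big(v(x_jgy)-v(x_jg)\big).$$
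Hence, for some generalized function $\theta$ on $C$,
$$\hat\Psi^\flat=\theta(Y)+\sum_jp_j(Y)\,v(x_jg).\tag{3}$$
The measure $\mu^G$ is nonzero, and its Fourier transform is an invariant eigendistribution. By the regularity theorem [HC2], we can choose $T$ and $C$ so that $\sum_jp_j\ne0$.

**Step 3: the Laplacian.** Choose root vectors with $\langle E_\beta,E_{-\beta}\rangle=1$, and put $H_\beta=[E_\beta,E_{-\beta}]=\frac12\langle\beta,\beta\rangle\check\beta$. Let $Q_\beta=E_\beta E_{-\beta}+E_{-\beta}E_\beta$ act on functions of $g$ by differentiation on the left. Expanding $e^{-\operatorname{ad}Z}Y$ to second order gives the polar form of the Laplacian:
$$(\Delta\Theta)^\flat=\Big(\Delta_{\mathfrak t}-\sum_{\beta>0}\beta(Y)^{-2}Q_\beta\Big)\Theta^\flat.$$

The function $\lambda\circ H_P$ is killed by $\mathfrak n$, and its derivative along $Z\in\mathfrak m$ is the constant $\lambda(Z)$. Left differentiation reverses brackets. So for a root $\beta$ in $\mathfrak n$ we have $Q_\beta(\lambda\circ H_P)=-\lambda(H_\beta)$, and likewise $Q_\beta(\lambda\circ H_{\bar P})=\lambda(H_\beta)$. Thus $Q_\beta v=\langle\beta,\beta\rangle\lambda(\check\beta)$. For a root of $\mathfrak m$ we have $Q_\beta v=0$. Consequently $\Delta$ sends $P(Y)v(x_jg)$, for a polynomial $P$, to
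$$(\Delta_{\mathfrak t}P)\,v(x_jg)-V_jP,\qquad V_j=\sum_{\beta\in\Sigma_j}c_{j\beta}\langle\beta,\beta\rangle\beta^{-2}.$$

Choose branches of $\log\beta$ on $C$, and define on polynomials
$$L_jP=\sum_{\beta\in\Sigma_j}c_{j\beta}\,\log\beta\cdot s_\beta P,\qquad R_j=[\Delta_{\mathfrak t},L_j]+V_j.$$
Direct differentiation gives $R_jP=\sum_\beta c_{j\beta}\,\mathsf d_\beta(s_\beta P)$, where
$$\mathsf d_\beta\psi=\frac{2\,\partial_{H_\beta}\psi}{\beta}-\langle\beta,\beta\rangle\frac{\psi-s_\beta\psi}{\beta^2}.$$
Suppose $\psi=\beta^k\psi_0$ with $\partial_{H_\beta}\psi_0=0$. Then $\mathsf d_\beta\psi=\langle\beta,\beta\rangle(2k-1+(-1)^k)\beta^{k-2}\psi_0$, which vanishes for $k=0,1$. So $R_j$ sends polynomials to polynomials.

For a generalized function $\chi$ on $C$ and polynomials $P_j$, put
$$\Phi(\chi,(P_j))=\chi-\sum_jL_jP_j+\sum_jP_j\,v(x_jg).$$
The operators $L_j$ commute with multiplication by invariant polynomials $q$ on $\mathfrak g$. Therefore
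$$q\,\Phi(\chi,(P_j))=\Phi(q\chi,(qP_j)),$$
$$\Delta\,\Phi(\chi,(P_j))=\Phi\Big(\Delta_{\mathfrak t}\chi-\sum_jR_jP_j,\ (\Delta_{\mathfrak t}P_j)\Big).$$
If $q$ is homogeneous of degree $k$, then $\partial_q=(2^kk!)^{-1}(\operatorname{ad}\Delta)^k(q)$, both on $\mathfrak g$ and on $\mathfrak t$. It follows that
$$\partial_q\Phi(\chi,(P_j))=\Phi(\partial_q\chi+\text{a polynomial},\ (\partial_qP_j)).\tag{4}$$

**Step 4: conclusion.** By (3), $\hat\Psi^\flat=\Phi(\chi,(p_j))$ with $\chi=\theta+\sum_jL_jp_j$. Let $q$ be invariant and homogeneous of positive degree. Then $\partial_q\hat\Psi=0$ by (1), and $\partial_qp_j=0$. So (4) shows that $\partial_q\chi$ is a polynomial. Finitely many such $\partial_q$ generate an ideal of $S(\mathfrak t)$ that contains every homogeneous element of large degree. Hence all derivatives of $\chi$ of large order vanish, and $\chi$ is a polynomial.

Let $E$ be the Euler operator. The Fourier transform of the first formula in (1) is
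$$(E-m)\hat\Psi^\flat=-r\sum_jp_j.$$
On the other hand, $E\log\beta=1$ and $Ep_j=mp_j$. So the left side equals $(E-m)\chi-\sum_j\Omega_jp_j$. Therefore
$$(E-m)\chi=(\kappa-r)\sum_jp_j.$$
The left side has no component of degree $m$, while the right side is homogeneous of degree $m$. Both are thus zero, and $\kappa=r$. $\square$

**Example.** For $GL(2)\times GL(1)\subset GL(3)$, the zero orbit corresponds to $p=x_1-x_2$ and the regular orbit to $p=1$. The operator $s_{13}+s_{23}$ acts on these by $1$ and $2$. These are the orders of the pole of $(H+\log u)^{-1}$ at $H=0$, as a direct computation of the weight requires.

### 2.4 The general coefficients

We return to the situation of 1.1. Given $(\eta,T)$, let $\Sigma$ be the set of roots of $T$ in $G_\eta$ that are not roots of $M_\eta$. For $\beta\in\Sigma$, let $\bar\beta$ be the restriction of $\beta/B(\beta)$ to $\mathcal A_M$. It is nonzero, and $\check\beta_M=\|\check\beta_M\|\,e_{\bar\beta}$. Define the natural operator
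$$\Omega_\alpha=\sum_{\beta\in\Sigma,\ \bar\beta=\alpha}\|\check\beta_M\|\,s_\beta.$$

**Corollary.** *If $\gamma$ is the orbital integral of $u\eta$, then $\Omega_\alpha\gamma=r(\alpha,\gamma)\gamma$.*

*Proof.* By 1.2(2) we may work on $\mathfrak m_\eta$. For a nonzero form $\alpha'$ on $\mathcal A_{M_\eta}$, consider the vector-valued natural operator $\sum\check\beta_{M_\eta}\otimes s_\beta$. The sum is over the $\beta$ for which $\beta/B(\beta)$ restricts to $\alpha'$. By Lemma 2.2, it acts on the orbital integral of $\log u$, twisted or not, by a vector $\boldsymbol\kappa(\alpha')$.

Proposition 2.3, applied to $(G_{\eta,\alpha'},M_\eta)$, says that the vectors $\boldsymbol\kappa$ satisfy 1.4(5). These equations form a finite triangular system, so $\boldsymbol\kappa(\alpha')=\mathbf r(\alpha',u)$. Now sum over the $\alpha'$ that restrict to $\alpha$, and project to $\mathcal A_M$. $\square$

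## 3. The terms $\rho_J$ and $\sigma_J$

This section does not use (Hyp).

### 3.1 Definition

Let $\mathcal F_J$ be the set of $F=(\beta_1,\dots,\beta_n)\in\Sigma^n$ such that $(\bar\beta_i)$ is a basis of $J$. Let $v(F)$ be the covolume of the lattice generated by the $\check\beta_{i,M}$. Put
$$X_F(a)=\frac{(-1)^n}{2^nn!}\,\ell_{\bar\beta_1}(a)\cdots\ell_{\bar\beta_n}(a)\ s_{\beta_1}\cdots s_{\beta_n},$$
and define
$$\rho_J^G(a)=\sum_{F\in\mathcal F_J}v(F)\,X_F(a),\qquad \sigma_J^G(a)=v_M^G\sum_{F\in\mathcal F_J}X_F(a).\tag{1}$$
These are natural operators with coefficients in $U_J$. By Lemma 2.1 they act on all of $D_{\rm geom}(\tilde M)$, and in the quasi-split cases they preserve stability. We define $\rho_J^G(\gamma,a)$ and $\sigma_J^G(\delta,a)$ by this action. For elliptic $\mathbf G'(s)$, the second formula likewise defines $\sigma_J^{\mathbf G'(s)}$ on $D^{st}_{\rm geom}(\mathbf M')$.

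We have $v(F)=\operatorname{vol}(e_{\bar\beta_1},\dots,e_{\bar\beta_n})\prod_i\|\check\beta_{i,M}\|$. Grouping the tuples $F$ according to $(\bar\beta_i)=(\alpha_i)$ gives
$$\rho_J^G(a)=\frac{(-1)^n}{2^nn!}\sum_{(\alpha_i)}\operatorname{vol}(e_{\alpha_1},\dots,e_{\alpha_n})\prod_i\ell_{\alpha_i}(a)\cdot\Omega_{\alpha_1}\cdots\Omega_{\alpha_n}.$$
By Corollary 2.4, this agrees with 1.4(6) on orbital integrals. So (P1) holds for $\rho_J^G$.

### 3.2 Induction

**Proposition.** *(P7) holds on all of $D_{\rm geom}(\tilde R)$, and (P11) on all of $D^{st}_{\rm geom}(\tilde R)$.*

*Proof.* Induction does not change the name of a jet, so it suffices to compare elements of the group algebra. Let $F\in\mathcal F_J$. The common kernel of the $\beta_i$ in $\mathcal A_R$ is $\mathcal A_L$ for a unique $\tilde L\supset\tilde R$. The $\beta_i$ are independent on $\mathcal A_M$. Hence $d_R^G(M,L)\ne0$, and $F$ belongs to the set $\mathcal F_J$ of the pair $(L,R)$. Conversely, every tuple for such a pair $(L,R)$ arises in this way.

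For $a\in A_M(\mathbb R)$, the element $X_F(a)$ is the same for both pairs. The covolume $v(F)$ for $(G,M)$ is $d_R^G(M,L)$ times the one for $(L,R)$, by the definition of $d$. This gives (P7). The equality $v_M^G=e_R^G(M,L)\,v_R^L$ of 1.3(2) gives (P11). $\square$

### 3.3 Transfer

**Proposition.** *(P3) and (P13) hold on all of $D^{st}_{\rm geom}(\mathbf M')$.*

*Proof.* By 1.3(3) it suffices to prove, under each identification $\iota_j$, that
$$\sum_si(s)\,\sigma_J^{G'(s)}=\rho_J^G.$$
Say that $s$ *contains* $F\in\mathcal F_J$ if $\check\beta_i(s)=1$ for all $i$. By 1.3(4), the tuples in the definition of $\sigma_J^{G'(s)}$ correspond to the $F$ that $s$ contains, with the same $X_F$. If $s$ contains some $F$, then the roots of $G'(s)$ span $(\mathcal A_M^G)^*$, so $\mathbf G'(s)$ is elliptic. By 1.3(1), we therefore have for every $s$
$$i(s)\,\sigma_J^{G'(s)}=v_M^G\sum_{F\text{ contained in }s}X_F.$$
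The characters $\check\beta_1,\dots,\check\beta_n$ define an isogeny $Z_M^G\to(\mathbb C^\times)^n$ of degree $v(F)/v_M^G$. So exactly $v(F)/v_M^G$ elements of $\tilde\zeta Z_M^G$ contain $F$. Summing over $s$ gives $\sum_Fv(F)X_F$. $\square$

### 3.4 The spaces $D_{\rm tr}$ are preserved

Call $\varphi$ a *class function* if it is a smooth function of finitely many conjugation-invariant regular functions on $\tilde M$.

**(1)** A class function $\varphi$ acts on the part of $D_{\rm tr}(\tilde M)$ lying over $\eta$ by the scalar $\varphi(\eta)$.

This is clear for orbital integrals. It follows for transfers by induction, since $\varphi$ pulls back to a class function on $\tilde M'_1$ and transfer commutes with multiplication by it.

**Proposition.** *(P4) and (P8) hold. Moreover, for any auxiliary data $\tilde G'_1$ of an elliptic $\mathbf G'(s)$, the projection*
$$\mathrm{pr}:D^{st}_{\rm tr}(\tilde M'_1)\to D^{st}_{\rm tr}(\mathbf M')$$
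*intertwines $\sigma_J^{G'_1}$ and $\sigma_J^{\mathbf G'(s)}$.*

The second assertion says that the operator used in 3.3 is the one that the theorem attaches to $\mathbf G'(s)$ through auxiliary data.

*Proof.* Suppose first that (P8) holds for $\tilde G'_1$. Near the stable class of $\epsilon_1$, the function $\exp(Y)\epsilon_1\mapsto e^{-b(Y)}$ is a class function, because $b$ vanishes on the derived algebra. By the definition of jets on $\mathbf M'$, the map $\mathrm{pr}\circ e^{-b}$ intertwines the two operators on all stable jets. By (1), $e^{-b}$ fixes both $\delta_1$ and $\sigma_J^{G'_1}(\delta_1,a)$ when $\delta_1\in D^{st}_{\rm tr}(\tilde M'_1)$ lies over $\epsilon_1$. So $\mathrm{pr}$ intertwines the operators. In particular $\sigma_J^{\mathbf G'(s)}$ preserves $D^{st}_{\rm tr}(\mathbf M')$.

We now prove (P4) and (P8) by induction on $\dim G_{SC}$, treating the quasi-split cases first. The operator $\rho_J^G$ multiplies each orbital integral by a scalar. For the other generators $\operatorname{trans}\delta$ of $D_{\rm tr}(\tilde M)$, every $\mathbf G'(s)$ comes earlier in the induction. Then (P3) and the previous paragraph show that $\rho_J^G(\operatorname{trans}\delta,a)\in D_{\rm tr}(\tilde M)$. This is (P4).

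In a quasi-split case, (P13) writes $\sigma_J^G(\delta,a)$ as $\rho_J^G(\delta,a)$ minus the terms with $s\ne1$. All of these lie in $D_{\rm tr}(\tilde M)$. Since $\sigma_J^G(\delta,a)$ is stable, (P8) follows. $\square$

## 4. Construction of the integrals

### 4.1 Regrouping the expansions

We prove (P1), (P2), (P5), (P9), (P12) and stability together. The induction is on $\dim G_{SC}$, with the quasi-split cases first. For fixed $\tilde G$, we use descending induction on $\tilde M$. For $\tilde M=\tilde G$ the integrals are the distributions themselves, and there is nothing to prove. Assume $\tilde M\ne\tilde G$, and write $\sigma^L=\sum_J\sigma_J^L$.

Auxiliary data cause no ambiguity. Once (P9) is known for $\tilde G'_1$, it expresses $S_{M'_1}^{G'_1}(\delta_1,f_1)$ as a limit of an equisingular term minus terms for larger Levi spaces. By Proposition 3.4 and descending induction, these depend only on $\mathrm{pr}(\delta_1)$ and on the element of $SI(\mathbf G'(s))$ defined by $f_1$. The one exception is the normalization of translation. It contributes a factor $1+O(\|H\|)$, which is harmless because all terms grow at most logarithmically. So $S_{\mathbf M'}^{\mathbf G'(s)}$ is well defined on $D^{st}_{\rm tr}(\mathbf M')$ and satisfies (P9).

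For $\delta\in D^{st}_{\rm tr}(\mathbf M')$ and elliptic $\mathbf G'(s)$, let $E_s(a)$ be the right side of (P9):
$$E_s(a)=\sum_{L'\in\mathcal L^{G'(s)}(M')}S_{\mathbf L'}^{\mathbf G'(s)}\big(\sigma^{\mathbf L'}(\delta,\xi(a))^{\mathbf L'},f^{\mathbf G'(s)}\big).$$

**Lemma.** *Whenever all the $S_{\mathbf M'}^{\mathbf G'(s)}$ have been defined,*
$$\sum_si(s)E_s(a)=I_M^{G,\mathcal E}(\mathbf M',\delta,f)+\sum_{L\ne M}I_L^G\big(\rho^L(\operatorname{trans}\delta,a)^L,f\big).$$

*Proof.* Given $(s,L')$, the space $\mathcal A_{L'}$ is an intersection of root hyperplanes. So it equals $\mathcal A_L$ for a unique $\tilde L\supset\tilde M$. Then $\mathbf L'=\mathbf L'(t)$, where $t$ is the image of $s$ in $\tilde\zeta Z_M^L$, and this datum is elliptic for $\tilde L$. Conversely, every elliptic $\mathbf L'(t)$ arises from each elliptic $s$ above $t$.

By 1.3(1) and the multiplicativity of $v$, we have $i(s)=i_{M'}(L,L'(t))\,i_{L'(t)}(G,G'(s))$. Summing first over the $s$ above $t$, the left side becomes
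$$\sum_L\sum_ti_{M'}(L,L'(t))\;I_L^{G,\mathcal E}\big(\mathbf L'(t),\sigma^{\mathbf L'(t)}(\delta,\xi(a))^{\mathbf L'(t)},f\big).$$
The term $L=M$ is $I_M^{G,\mathcal E}(\mathbf M',\delta,f)$. For $L\ne M$, apply (P2) or (P12) for $(\tilde G,\tilde L)$ and commute transfer with induction. Then sum over $t$ by Proposition 3.3. $\square$

### 4.2 The invariant integrals

For $\gamma\in D_{\rm tr}(\tilde M)$, put
$$\mathcal R(\gamma,a)=I_M^G(a\gamma,f)-\sum_{L\ne M}I_L^G(\rho^L(\gamma,a)^L,f).$$
By (P4) and induction, this is defined. It is linear in $\gamma$. We check on generators that it is equivalent to a constant.

If $\gamma$ is an orbital integral, then $\mathcal R(\gamma,a)$ is equivalent to the old $I_M^G(\gamma,f)$. This follows from 1.4(7), from 3.1, and from (P1) for the larger Levi spaces.

Let $\gamma=\operatorname{trans}\delta$, with $M'\ne M$ in the quasi-split cases. Every $\mathbf G'(s)$ comes earlier in the induction. By (Hyp), 1.4(3) and (P9),
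$$I_M^G(a\gamma,f)=\sum_si(s)\,S_{\mathbf M'}^{\mathbf G'(s)}(\xi(a)\delta,f^{\mathbf G'(s)})\sim\sum_si(s)E_s(a).$$
Lemma 4.1 then gives $\mathcal R(\gamma,a)\sim I_M^{G,\mathcal E}(\mathbf M',\delta,f)$.

So $\mathcal R(\gamma,a)$ is equivalent to a constant for every $\gamma\in D_{\rm tr}(\tilde M)$. That constant is unique, and we define $I_M^G(\gamma,f)$ to be it. It is linear in $\gamma$ and $f$, and depends only on the image of $f$ in $I(\tilde G(\mathbb R),\omega)$. Property (P5) holds by definition. The two computations above are (P1) and (P2).

### 4.3 The stable integrals

In a quasi-split case, define $S_M^G(\delta,f)$ by (P12), and take $\mathbf M'=\mathbf M$ in Lemma 4.1. By (P12), the right side of that lemma is the right side of (P5). Hence
$$\sum_si(s)E_s(a)\sim I_M^G(a\delta,f)=\sum_si(s)\,S_{\mathbf M}^{\mathbf G'(s)}(a\delta,f^{\mathbf G'(s)}).$$
The terms with $s\ne1$ on the two sides are equivalent by induction. So the terms with $s=1$ are equivalent, which is (P9).

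Suppose that all stable orbital integrals of $f$ vanish. Then the left side of (P9) is zero, by 1.4(3). The terms with $L\ne M$ on the right side are zero by induction. So the constant $S_M^G(\delta,f)$ is zero. This proves stability and closes the induction.

### 4.4 The induction formulas

**Proof of (P6).** We use descending induction on $\tilde M$, for all $\tilde R$ at once. Let $\gamma\in D_{\rm tr}(\tilde R)$ and let $a\in A_M(\mathbb R)$ be small and generic. If $d_R^G(M,L)\ne0$, no root of $A_R$ in $L$ vanishes on $\mathcal A_M$. So $a$ is generic for $(L,R)$, and 1.4(3) gives
$$I_M^G(a\gamma^M,f)=\sum_Ld_R^G(M,L)\,I_R^L(a\gamma,f_L).$$
Expand both sides by (P5). For $\tilde R\subset\tilde R_1\subset\tilde L$, put
$$Y(R_1,L)=I_{R_1}^L(\rho^{R_1}(\gamma,a)^{R_1},f_L).$$
The right side is equivalent to $\sum_{R_1,L}d_R^G(M,L)\,Y(R_1,L)$. By (P7) and the induction hypothesis, the left side is equivalent to
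$$I_M^G(\gamma^M,f)+\sum_{M_1\supsetneq M}\ \sum_{R_1,L}d_R^{M_1}(M,R_1)\,d_{R_1}^G(M_1,L)\,Y(R_1,L).$$

For given $R_1$, only the space $\tilde M_1$ with $\mathcal A_{M_1}=\mathcal A_M\cap\mathcal A_{R_1}$ can contribute. When it does, it differs from $\tilde M$ exactly when $R_1\ne R$. The projection $\mathcal A_R^L\to\mathcal A_M^G$ is block triangular, with diagonal blocks $\mathcal A_R^{R_1}\to\mathcal A_M^{M_1}$ and $\mathcal A_{R_1}^L\to\mathcal A_{M_1}^G$. So the product of the two coefficients is $d_R^G(M,L)$.

The terms with $R_1\ne R$ therefore cancel. The remaining constants are equivalent, hence equal. This is (P6).

**Proof of (P10).** We use induction on $\dim G_{SC}$. Put $\bar S_M^G=S_M^G/v_M^G$. By 1.3(1) and 1.3(2), properties (P12) and (P10) read
$$I_M^G/v_M^G=\sum_{s\text{ elliptic}}\bar S_{\mathbf M}^{\mathbf G'(s)},\qquad \bar S_M^G(\delta^M,f)=\sum_{L:\ d_R^G(M,L)\ne0}\bar S_R^L(\delta,f_L).$$
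Apply (P6) to $\delta^M$, and then (P12) to each pair $(L,R)$. The term $L$ acquires the coefficient $d_R^G(M,L)\,v_R^L/v_M^G$, which is the degree of $Z_M^G\to Z_R^L$. We can thus replace the sum over $Z_R^L$ by a sum over $Z_M^G$:
$$\sum_{s\text{ elliptic}}\bar S_{\mathbf M}^{\mathbf G'(s)}(\delta^M,f^{\mathbf G'(s)})=\sum_{s\in Z_M^G}\ \sum_L\bar S_{\mathbf R}^{\mathbf L'(s)}\big(\delta,(f_L)^{\mathbf L'(s)}\big).$$
The inner sum is over the $L$ such that $d_R^G(M,L)\ne0$ and $\mathbf L'(s)$ is elliptic.

If such an $L$ exists, then $\mathcal A_{G'(s)}\subset\mathcal A_M\cap\mathcal A_L=\mathcal A_G$, so $\mathbf G'(s)$ is elliptic. For elliptic $s$, the map $L\mapsto L'(s)$ is a bijection from these $L$ onto the Levi spaces $L'$ of $G'(s)$ with $d_R^{G'(s)}(M,L')\ne0$. Also $(f_L)^{\mathbf L'(s)}=(f^{\mathbf G'(s)})_{\mathbf L'(s)}$.

So the terms with $s\ne1$ on the two sides agree, by (P10) for $\mathbf G'(s)$. The terms with $s=1$ must then agree, and this is (P10) for $\tilde G$. The theorem is proved. $\square$
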